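\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\LC}[1]{{#1}^{\mathrm{LC}}_\Omega}
\newcommand{\TC}[1]{{#1}^{\mathrm{TC}}_\Omega}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\op}[1]{\mathit{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Koszulness of compatible operads]{Koszulness of compatible operads with any number of replicas}
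\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear and total compatibility are Koszul dual constructions on quadratic operads, but they need not preserve Koszulness. We prove that if the components of a binary Koszul operad form a free associative algebra under composition at the last input, then its linearly compatible operad is Koszul for every finite number of replicas, and is free as a left module over the original operad. The proof uses Castelnuovo--Mumford regularity on the projective space of parameters. With a companion result, this covers the commutative, Lie, associative, Poisson, pre-Lie, Zinbiel, dendriform and Leibniz operads. The answer can depend on the number of replicas: the operad of $r$ linearly compatible perm products is Koszul exactly when $r\leq 2$. For generators of arbitrary arity we give a Gr\"obner basis criterion, which is also necessary for monomial operads.
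\end{abstract}

\subjclass[2020]{18M70, 16S37, 14F17, 17A30}
\keywords{Operad, linear compatibility, total compatibility, Koszul operad, Castelnuovo--Mumford regularity}

\maketitle
\tableofcontents

\section{Introduction}

This paper studies when the Koszul property of an operad passes to its linearly and totally compatible operads, for an arbitrary finite number of copies of the operations. A general preservation theorem is proved and applied to the classical operads, and the answer is shown to depend in general on the number of copies.

\subsection{Compatible structures and their Koszulness}

Several algebra structures of one type on a vector space are {\bf linearly compatible} if all their linear combinations are again of that type. The notion goes back to Magri's bi-Hamiltonian systems~\cite{Mag}. For two copies of a binary quadratic operad, Strohmayer~\cite{St} showed that it is Koszul dual to {\bf total compatibility}. Gao, Guo and Zhang~\cite{GGZ} constructed operads $\LC{\sQ}$ and $\TC{\sQ}$ for any parameter set $\Omega$. Their main duality theorem~\cite[Theorem~3.2]{GGZ} is the identity
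\[
(\LC{\sQ})^!=\TC{(\sQ^!)}
\]
for finite $\Omega$ and quadratic $\sQ$ with unary and binary generators.

This is a duality of presentations. It gives a minimal resolution, and hence a description of homotopy compatible structures, only when the operads are Koszul. Much less is known about that question.

For $|\Omega|=2$, Strohmayer~\cite{St} used partition posets to treat the duals of a class of set operads, including $\op{Lie}$, $\op{As}$ and $\op{PreLie}$. Still for $|\Omega|=2$, Dotsenko conjectured~\cite[Conjecture~2 of the arXiv version]{D1} that for Koszul $\sQ$ the operad $\LC{\sQ}$ is Koszul and its free algebras are free $\sQ$-algebras. In~\cite{D2} he found a nilpotent counterexample, and proved both assertions when $\sQ$ has a quadratic Gr\"obner basis whose leading monomials are left combs. This is the closest earlier result to ours. For arbitrary $\Omega$, the case $\sQ=\op{Lie}$ is in~\cite{DK}; see also~\cite{GD}.

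The criterion of~\cite[Theorem~4.5]{GGZ} concerns $|\Omega|=2$ and assumes $(\sP\circ\sP)(4)\cong\TC{\op{Com}}(4)\otimes\sP(4)$. This is very restrictive: for $\sP=\op{Com}$ the two sides have dimensions $15$ and $4$.

\subsection{Koszulness for arbitrary parameter sets}

We remove the restriction $|\Omega|=2$, and also reach operads to which the comb condition does not apply.

\subsubsection{Freeness at the last input}
For an operad $\sQ$, the space $A(\sQ)=\bigoplus_n\sQ(n)$ is an associative algebra under composition at the last input. Our main result, Theorem~\ref{thm:main}, is the following.

\begin{quote}
\emph{Let $\sQ$ be a finitely generated binary Koszul operad such that $A(\sQ)$ is a free associative algebra. Then, for every finite $\Omega$, the operads $\LC{\sQ}$ and $\TC{(\sQ^!)}$ are Koszul, and $\LC{\sQ}$ is a free left $\sQ$-module.}
\end{quote}

The hypothesis follows from the PBW property for enveloping algebras studied by Khoroshkin~\cite{Kh}, which in turn follows from the comb condition. It also holds for the Poisson operad, which does not have the PBW property. So the theorem is strictly stronger than that of~\cite{D2}, even for two replicas.

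\subsubsection{Dependence on the number of replicas}
The Leibniz, perm and diassociative operads also fall outside the comb condition, and we treat them by a variant of the method. The results for the classical operads are as follows (Corollary~\ref{cor:table}).

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
$\sQ$ & $\sQ^!$ & $\LC{\sQ}$ and $\TC{(\sQ^!)}$ are Koszul\\ \hline
$\op{Com},\op{Lie},\op{As},\op{Pois}$ & $\op{Lie},\op{Com},\op{As},\op{Pois}$ & for all $\Omega$\\
$\op{PreLie},\op{Zinb},\op{Dend},\op{Leib}$ & $\op{Perm},\op{Leib},\op{Dias},\op{Zinb}$ & for all $\Omega$\\
$\op{Perm}$ & $\op{PreLie}$ & if and only if $|\Omega|\leq2$\\
$\op{Dias}$ & $\op{Dend}$ & for $|\Omega|\leq 2$
\end{tabular}
\end{center}

To our knowledge, the cases $\sQ=\op{Pois},\op{Leib},\op{Perm},\op{Dias}$ are new already for $|\Omega|=2$, and $\op{Perm}$ is the first operad for which Koszulness is shown to hold for two replicas and fail for three. We do not decide the case $\sQ=\op{Dias}$ with $|\Omega|\geq3$.

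\subsubsection{Segre products and kernel bundles}
The operad $\TC{\sP}$ is the Segre product of $\sP$ with a polynomial ring. Segre products of Koszul algebras are Koszul~\cite{BF}, but for operads the branching of trees creates obstructions. We control them by vector bundles on the projective space of parameters. Proving Koszulness through iterated kernels of evaluation maps is an idea of Lazarsfeld for section rings; see~\cite{Pa,He}. Here it is adapted to operads.

\subsection{Outline of the paper}

Section~\ref{sec:dual} extends the duality theorem to generators of all arities (Theorem~\ref{thm:dual}). Section~\ref{sec:bundles} reduces Koszulness to the regularity of a complex of vector bundles (Lemmas~\ref{lem:step} and~\ref{lem:stable}). Section~\ref{sec:main} proves the main theorem and verifies its hypothesis in examples. Section~\ref{sec:rep} treats the Leibniz, perm and diassociative operads (Theorems~\ref{thm:rep} and~\ref{thm:perm}). Section~\ref{sec:gb} gives the criterion for generators of arbitrary arity (Theorem~\ref{thm:gb}).

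\smallskip
{\bf Notations.} The field $\bfk$ has characteristic zero. Operads are reduced, with generators of finite dimension in each arity, and are evaluated on finite sets when convenient. The set $\Omega$ is finite and nonempty, $W=\bfk\Omega$ and $V=W^*$. We write $S(V)$ for the symmetric algebra, and $\Sym^wW$ for the space of symmetric tensors, which is dual to $S^wV$. Our reference for operads, including the Koszulness of the ten operads in the table, is~\cite{LV}.

\section{Koszul duality of compatible operads}\label{sec:dual}

In this section we recall the two compatibilities and establish their duality with no restriction on arities.

Let $\sP=\sT(M)/\langle R\rangle$ be a quadratic operad, with components $\sP^{(w)}$ of weight $w$. A tree of weight two has a lower and an upper vertex, so $\sT(M\otimes V)^{(2)}=\sT(M)^{(2)}\otimes V\otimes V$.

\begin{definition}
The {\bf linearly compatible} and {\bf totally compatible} operads of $\sP$ are
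\begin{align*}
\LC{\sP}&:=\sT(M\otimes W)\big/\big\langle R\otimes\Sym^2W\big\rangle,\\
\TC{\sP}&:=\sT(M\otimes V)\big/\big\langle R\otimes V\otimes V+\sT(M)^{(2)}\otimes\Lambda^2V\big\rangle.
\end{align*}
\end{definition}

The relations of $\LC{\sP}$ are the quasipolarizations of~\cite{GGZ}. As in~\cite{St,D2}, total compatibility allows the two colors to be exchanged in every monomial of weight two. In~\cite{GGZ} this is imposed on the monomials occurring in $R$. The conventions agree for the ten operads in the table. In general, for instance when $R=0$, duality requires the one used here.

\begin{theorem}\label{thm:dual}
Let $\sP$ be a quadratic operad with generators of arbitrary arities.
\begin{enumerate}
\item $\TC{\sP}\cong\bigoplus_{w\geq0}\sP^{(w)}\otimes S^wV$, with the composition of $\sP$ and the product of $S(V)$.
\item $(\TC{\sP})^!=\LC{(\sP^!)}$ and $(\LC{\sP})^!=\TC{(\sP^!)}$.
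\item If $\TC{\sP}$ is Koszul, then so is $\sP^{\mathrm{TC}}_{\Omega'}$ for every nonempty $\Omega'\subseteq\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The transpositions along the edges of a tree generate all permutations of its vertices. So the quotient by $\sT(M)^{(2)}\otimes\Lambda^2V$ is $\bigoplus_w\sT(M)^{(w)}\otimes S^wV$. In it, $R\otimes S^2V$ generates the ideal $\bigoplus_w\langle R\rangle^{(w)}\otimes S^wV$.

(2) The degree shifts and signs in the definition of the Koszul dual~\cite[\S7.2]{LV} do not involve $V$. The annihilator of the relations of $\TC{\sP}$ is the intersection of $R^\perp\otimes W\otimes W$ with the tensors symmetric in $W$, which is $R^\perp\otimes\Sym^2W$. The second identity follows by dualizing again.

(3) By (1), $\sP^{\mathrm{TC}}_{\Omega'}$ is a retract of $\TC{\sP}$. Hence its bar complex is a direct summand of that of $\TC{\sP}$.
\end{proof}

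For binary $\sP$ and $|\Omega|=2$, parts (1) and (2) are due to Strohmayer~\cite{St}. Since Koszul duality preserves Koszulness, $\LC{\sQ}$ is Koszul if and only if $\TC{(\sQ^!)}$ is.

Each nonzero $\lambda\in W$ gives a morphism $\sQ\to\LC{\sQ}$, sending a generator $\mu$ to $\mu\otimes\lambda$.

\begin{definition}
A binary Koszul operad $\sQ$ is {\bf $\Omega$-stable} if $\LC{\sQ}$ is Koszul and is a free left $\sQ$-module along each of these morphisms.
\end{definition}

The second condition implies that free $\LC{\sQ}$-algebras are free as $\sQ$-algebras. Stability is automatic for $|\Omega|=1$.

\section{Compatible operads and vector bundles}\label{sec:bundles}

We now express stability in terms of complexes on projective space. Throughout this section, $\sQ$ is a binary Koszul operad, $\sP=\sQ^!$ and $|\Omega|\geq2$. Put $X=\operatorname{Proj}S(V)$. For $w\geq0$, the bundle $\cO(w)$ has global sections $S^wV$ and no higher cohomology.

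\subsection{Regular complexes}

A vector bundle $E$ on $X$ is {\bf $m$-regular} if $H^i(X,E(m-i))=0$ for all $i>0$. We use two standard facts~\cite[Theorem~1.8.3 and Proposition~1.8.9]{La}.
\begin{itemize}
\item A $0$-regular bundle is globally generated and has no higher cohomology.
\item The tensor product of an $m$-regular bundle and an $m'$-regular bundle is $(m+m')$-regular.
\end{itemize}

Call a bounded complex of vector bundles {\bf $m$-regular} (resp. {\bf trivial}) if its cohomology sheaves vanish outside degree $0$, and the one in degree $0$ is an $m$-regular (resp. trivial) bundle. Both classes are closed under extensions, and trivial complexes are $0$-regular. The rule for tensor products holds for complexes as well.

\subsection{Three complexes}

Let $B$ be the bar construction of $\TC{\sP}$. We grade all complexes cohomologically, by weight minus homological degree. On $B$ this is the syzygy degree, and $\TC{\sP}$ is Koszul if and only if $B$ has cohomology only in degree $0$~\cite[\S\S7.3--7.4]{LV}.

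Consider the sheaf of operads and the sheaf of cooperads
\[
\underline{\sP}(n)=\sP(n)\otimes\cO(n-1),\qquad
\underline{\mathscr C}(n)=\sP^{\ac}(n)\otimes\cO(n-1).
\]
The Koszul morphism of $\sP$ gives a twisting morphism $\kappa:\underline{\mathscr C}\to\underline{\sP}$. By Theorem~\ref{thm:dual}(1), $\Gamma(X,\underline{\sP})=\TC{\sP}$, so the universal twisting morphism gives $\tau:B\otimes\cO\to\underline{\sP}$. Form the twisted composite products~\cite[\S6.4]{LV}
\[
F:=\underline{\sP}\circ_\tau(B\otimes\cO),\qquad
K:=\underline{\mathscr C}\circ_\kappa F,\qquad D:=K/F,
\]
where $F\subseteq K$ is the part of weight $0$ in $\underline{\mathscr C}$. Denote their components on a finite set $I$ by $F_I,K_I,D_I$, and put $G_I:=F_I\otimes\cO(1)$. These are bounded complexes of vector bundles in nonnegative degrees. For $|I|=1$ we have $F_I=K_I=\cO$.

It is convenient to describe the dual complex. The linear dual of $\sP^{\ac}$ is an operadic suspension of $\sQ$. Suspension only changes signs, which play no role below. Thus
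\begin{equation}\label{eq:K}
K_I^\vee=\bigoplus_{\pi}\sQ(\pi)\otimes\cO(1-|\pi|)\otimes\bigotimes_{b\in\pi}F_b^\vee,
\end{equation}
where $\pi$ runs over the set partitions of $I$. The subcomplex $D_I^\vee$ is the sum over $|\pi|\geq2$.

The differential consists of the differentials of the $F_b^\vee$ and the {\bf splitting terms}. A splitting term uses the transpose of the left action of $\underline{\sP}(2)$ on $F$ to divide one block $b$ into two. It replaces $q\in\sQ(\pi)$ by elements $q\circ_b\mu$ with $\mu\in\sQ(2)$.

\begin{lemma}\label{lem:step}
Let $|I|\geq2$.
\begin{enumerate}
\item The hypercohomology of $F_I$ vanishes, and $K_I$ is quasi-isomorphic to $B_I\otimes\cO$.
\item If $D_I$ is $0$-regular, then $B_I$ has cohomology only in degree $0$, $K_I$ is trivial, and $F_I$ is $1$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The terms of $F_I$ are sums of bundles $\cO(w)$ with $w\geq0$. So its hypercohomology is computed by its global sections. These form the twisted composite product of $\TC{\sP}$ with its own bar construction, which is acyclic in positive weight~\cite[\S6.5]{LV}.

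The part of $K_I$ having positive weight in $\underline{\mathscr C}\circ\underline{\sP}$ is a subcomplex with quotient $B_I\otimes\cO$. Filtering by that weight removes the differential coming from $\tau$. The subcomplex is then acyclic, because $\sP^{\ac}\circ_\kappa\sP$ is acyclic in positive weight.

(2) Let $\mathsf D$ be the cohomology bundle of $D_I$. By (1) and the exact sequence $0\to F_I\to K_I\to D_I\to0$, we have $H^i(B_I)\cong H^i(X,\mathsf D)$. This vanishes for $i>0$, so $K_I$ is trivial.

The map $H^0(B_I)\otimes\cO\to\mathsf D$ is bijective on global sections. It is therefore the evaluation map of $\mathsf D$, which is surjective. Consequently $F_I$ has a single cohomology sheaf $\mathsf F$, in degree $0$, and
\[
0\longrightarrow\mathsf F\longrightarrow\Gamma(X,\mathsf D)\otimes\cO\longrightarrow\mathsf D\longrightarrow0
\]
is exact. This gives $H^1(X,\mathsf F)=0$. For $i\geq2$, the group $H^i(X,\mathsf F(1-i))$ lies between $H^{i-1}(X,\mathsf D(1-i))=0$ and a sum of copies of $H^i(X,\cO(1-i))=0$. Hence $\mathsf F$ is $1$-regular.
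\end{proof}

\begin{lemma}\label{lem:stable}
If all $B_I$ and $F_I$ have cohomology only in degree $0$, then $\sQ$ is $\Omega$-stable.
\end{lemma}

\begin{proof}
Koszulness follows from the assumption on $B$. A nonzero $\lambda\in W$ defines a point of $X$; let $F_\lambda$ and $K_\lambda$ be the fibers there. A bounded complex of vector bundles that is exact in positive degrees has fibers with the same property. So $F_\lambda$ has cohomology only in degree $0$.

The space $H^0(F_\lambda)$ consists of the elements of $H^0(B)=(\TC{\sP})^{\ac}$ killed by removing the root vertex and evaluating its color at $\lambda$. Up to suspension, its dual is therefore the $\mathbb S$-module $Z$ of indecomposables of the left $\sQ$-module $\LC{\sQ}$. An equivariant lift of $Z$ gives a map $\sQ\circ Z\to\LC{\sQ}$, which is surjective by induction on arity.

Filtering $K_\lambda$ by the number of blocks shows that $H^0(K_\lambda)$ and $\sP^{\ac}\circ H^0(F_\lambda)$ have the same dimension in each arity. Also $H^0(K_\lambda)\cong H^0(B)$ by Lemma~\ref{lem:step}(1). So the surjection is an isomorphism.
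\end{proof}

The last step, comparing dimensions with a free module, is the argument of Chapoton used in~\cite{D1}.

\section{Koszulness from freeness at the last input}\label{sec:main}

This section proves the main theorem and then gives classes of operads to which it applies.

\subsection{The main theorem}

\begin{definition}
The {\bf last-input algebra} of a binary operad $\sQ$ is $A(\sQ):=\bigoplus_{n\geq1}\sQ(n)$, with $\sQ(n)$ in degree $n-1$ and product
\[
a*b:=a\circ_mb,\qquad a\in\sQ(m).
\]
\end{definition}

This is a connected graded associative algebra. It is free if and only if there are subspaces $Y(j)\subseteq\sQ(j)$, $j\geq2$, for which composition at the last input gives isomorphisms
\begin{equation}\label{eq:free}
\bigoplus_{j=2}^kY(j)\otimes\sQ(k-j+1)\xrightarrow{\ \cong\ }\sQ(k),\qquad k\geq2.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\sQ$ be a binary Koszul operad such that $A(\sQ)$ is free. Then $\sQ$ is $\Omega$-stable for every finite $\Omega$. In particular, $\LC{\sQ}$ and $\TC{(\sQ^!)}$ are Koszul.
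\end{theorem}

\begin{proof}
Assume $|\Omega|\geq2$. We prove by induction on $|I|$ that $K_I$ is trivial and $F_I$ is $1$-regular, so that $G_I$ is $0$-regular. The theorem then follows from Lemmas~\ref{lem:step}(1) and~\ref{lem:stable}. The case $|I|=1$ is clear. For $|I|\geq2$ it suffices, by Lemma~\ref{lem:step}(2), to show that $D_I$ is $0$-regular.

Order $I$ totally, and list the blocks of each partition $\pi$ as $b_1,\dots,b_k$ by increasing minima. This identifies $\sQ(\pi)$ with $\sQ(k)$. By~\eqref{eq:K} and~\eqref{eq:free}, the graded bundle $D_I^\vee$ is a direct sum of pieces indexed by pairs $(\pi,j)$ with $2\leq j\leq k$. Define the {\bf type} of such a piece to be
\[
(|b_1|,\dots,|b_{j-1}|).
\]
Order types lexicographically, with a proper initial segment smaller than the whole sequence.

The differentials of the $F_b^\vee$ preserve each piece. Consider a splitting term that divides $b_i$, applied to an element with coefficient $y\circ_jq$, where $y\in Y(j)$.

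\emph{Case $i\geq j$.} Both new blocks come after $b_{j-1}$, so $b_1,\dots,b_{j-1}$ are unchanged. By associativity the new coefficient is $y\circ_jq'$, where $q'$ results from the same splitting applied to $q$. The type is preserved.

\emph{Case $i<j$.} The new partition begins with $b_1,\dots,b_{i-1},b'$, where $b'\subsetneq b_i$ contains $\min b_i$. Decompose the new coefficient by~\eqref{eq:free}, and consider its component of index $j'$. If $j'\leq i$, the new type is a proper initial segment of the old one. If $j'>i$, it begins with $(|b_1|,\dots,|b_{i-1}|,|b'|)$. In both situations the type strictly decreases.

Thus the type defines a filtration of $D_I^\vee$ by subcomplexes. In the associated graded complex only the first case survives, and the blocks $b_j,\dots,b_k$ assemble into a copy of $K_b^\vee$, where $b=b_j\sqcup\dots\sqcup b_k$. After dualizing, $D_I$ is an iterated extension of the complexes
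\[
Y(j)^*\otimes G_{b_1}\otimes\dots\otimes G_{b_{j-1}}\otimes K_b,
\]
where $j\geq2$, $I=b_1\sqcup\dots\sqcup b_{j-1}\sqcup b$ and $\min b_1<\dots<\min b_{j-1}<\min b$. Here the twist $\cO(j-1)$ attached to $Y(j)$ has been distributed among the $j-1$ factors $F_{b_i}$.

All these blocks are proper subsets of $I$. By induction each $G_{b_i}$ is $0$-regular and $K_b$ is trivial. So every displayed complex is $0$-regular, and hence so is $D_I$.
\end{proof}

\subsection{Operads with a free last-input algebra}

Let $\partial\sQ$ be the right $\sQ$-module with $\partial\sQ(m)=\sQ(m+1)$, in which the first input is marked and is not acted on. Khoroshkin~\cite{Kh} proved that the enveloping algebras of $\sQ$-algebras have the PBW property if and only if $\partial\sQ$ is a free right module. He showed that this holds if $\sQ$ has a Gr\"obner basis whose leading monomials are left combs. He also showed that it holds for $\op{Com}$, $\op{Lie}$, $\op{As}$, $\op{PreLie}$ and $\op{Zinb}$, and fails for $\op{Pois}$, $\op{Perm}$ and $\op{Leib}$.

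\begin{proposition}\label{prop:pbw}
If $\sQ$ is binary and $\partial\sQ$ is a free right $\sQ$-module, then $A(\sQ)$ is free.
\end{proposition}

\begin{proof}
Write $A=A(\sQ)$ and $\partial\sQ\cong Z\circ\sQ$. The augmentation ideal of $A$ is $A_+=\bigoplus_{m\geq1}\partial\sQ(m)$, and $A$ acts on it on the right through the input $m$.

A summand of $(Z\circ\sQ)(m)$ is indexed by a partition of $\{1,\dots,m\}$. Write the block containing $m$ as $\beta\sqcup\{t,t+1,\dots,m\}$ with $t$ as small as possible. Fix $t$, $\beta$, the other blocks, and basis elements in all tensor factors except the one belonging to this block. Letting $m\geq t$ vary gives a right $A$-module isomorphic to $A_{\geq|\beta|}$, with degrees raised by $t-|\beta|\geq1$. So $A_+$ is a direct sum of truncations of $A$, each with its degrees raised by at least one.

Suppose $A$ is not free, and let $d$ be the least degree of a relation among its minimal generators. Then
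\[
\Tor_1^A(A_+,\bfk)_d=\Tor_2^A(\bfk,\bfk)_d\neq0.
\]
In degrees less than $d$, the algebra $A$ coincides with a tensor algebra, whose graded right ideals are free. So $\Tor_1^A(A_{\geq s},\bfk)$ vanishes in degrees less than $d$, for every $s$. The decomposition of $A_+$ now gives $\Tor_1^A(A_+,\bfk)_d=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:pd}
The algebras $A(\op{Pois})$ and $A(\op{Dend})$ are free.
\end{proposition}

\begin{proof}
In each case we give a basis and an operation $\diamond$ on it, such that $a*b$ equals $a\diamond b$ plus terms that are later in a fixed order on the basis. We also define the \emph{cuts} of a basis element $t$ of arity $n$. They form a subset of $\{1,\dots,n\}$ containing $1$ and $n$, with two properties:
\begin{itemize}
\item $j$ is a cut if and only if $t=a\diamond b$ with $a$ of arity $j$, and then $a$ and $b$ are unique;
\item in that case the cuts of $a$ are the cuts of $t$ that are at most $j$.
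\end{itemize}
Let $Y(j)$ be spanned by the basis elements of arity $j$ whose only cuts are $1$ and $j$. Taking the least cut $j\geq2$ writes every $t$ of arity at least two uniquely as $y\diamond b$ with $y\in Y(j)$. The map~\eqref{eq:free} is then unitriangular, hence bijective.

\emph{The Poisson operad.} Let $m_\ell$ be multiplication by a Lie element $\ell$, and let $h_i=\{x_i,-\}$. For each finite ordered set choose a basis of the multilinear Lie elements, depending only on the order type. Since $\op{Pois}\cong\op{Com}\circ\op{Lie}$, the space $\op{Pois}(n)$ has a basis of multilinear expressions
\[
m_{\ell_1}\cdots m_{\ell_p}h_{i_1}\cdots h_{i_q}(x_n),
\]
where the basis elements $\ell_1,\dots,\ell_p$ are unordered. The product $*$ composes these operators after shifting the labels of the second one. We have $h_im_\ell=m_\ell h_i+m_{\{x_i,\ell\}}$. So, in abbreviated notation, $(mh)*(m'h')$ is $(mh)\diamond(m'h'):=mm'hh'$ plus terms with fewer letters $h$. Order the basis by decreasing $q$.

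Call $j$ a cut if no $\ell_s$ involves both a label less than $j$ and a label at least $j$, and in $i_1\cdots i_q$ all labels less than $j$ precede the others. The two properties are immediate.

\emph{The dendriform operad.} A basis of $\op{Dend}(n)$ consists of planar binary trees with nodes labeled by $1,\dots,n$. The tree with root $i$ and subtrees $l,r$ represents $l\succ x_i\prec r$. The associative product $l\star r=l\prec r+l\succ r$ is the sum of the trees obtained by shuffling the right spine of $l$ with the left spine of $r$~\cite{Lo}.

Substituting $b=b_l\succ x\prec b_r$ at a node of $a$ with subtrees $l,r$ produces
\[
(l\star b_l)\succ x\prec(b_r\star r).
\]
Let $a\diamond b$ be the term of $a*b$ in which $l$ is grafted on the leftmost leaf of $b$ and $r$ on its rightmost leaf. In every other term, each node of $b$ is at least as far from the root, and some node of $b$ is farther. So we may order trees lexicographically by the depths of the nodes $n,n-1,\dots,1$.

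Call $j$ a cut if the nodes $j,\dots,n$ form a connected subtree and occupy consecutive positions from left to right. Other subtrees can then be attached only at the two extreme leaves of this subtree. Contracting it recovers $a$, and the two properties follow.
\end{proof}

\begin{corollary}\label{cor:free}
Every binary Koszul operad with the PBW property is $\Omega$-stable for all finite $\Omega$. The same holds for $\op{Pois}$ and $\op{Dend}$.
\end{corollary}

Note that $\LC{\op{Pois}}$ replicates both the product and the bracket, so it is not the bi-Hamiltonian operad.

\begin{remark}
Factoring basis elements into prime ones is also how certain operads are proved to be free as nonsymmetric operads; see~\cite{ST,D2}. In degree two, freeness of $A(\sQ)$ says that the monomials $\mu(x_1,\nu(x_2,x_3))$ are linearly independent. This is the Dong property of $\sQ^!$ in the sense of Kolesnikov and Sartayev~\cite{KS}.
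\end{remark}

\section{The Leibniz, perm and diassociative operads}\label{sec:rep}

We next consider three operads whose last-input algebras are not free. For one of them, Koszulness turns out to depend on $|\Omega|$.

\subsection{Operads with a pointer}

Let $\sN$ be a binary operad and let $\sQ=\op{Perm}\otimes_{\mathrm H}\sN$ be the Hadamard product. An operation of $\sQ$ is an operation of $\sN$ with a distinguished input, its {\bf pointer}. Thus
\[
\sQ(I)=\bigoplus_{i\in I}U(I\setminus\{i\}),\qquad U(J):=\sN(J\sqcup\{\bullet\}).
\]
Composition at $\bullet$ makes $U[E]:=\bigoplus_nU(n)\otimes_{S_n}E^{\otimes n}$ a graded associative algebra, for each vector space $E$. Taking $\sN=\op{Lie},\op{Com},\op{As}$ gives $\sQ=\op{Leib},\op{Perm},\op{Dias}$~\cite{Va}. The algebra $U[E]$ is then $T(E)$, $S(E)$ and $T(E)\otimes T(E)^{\mathrm{op}}$, respectively.

Let $\sQ_0$ be the operad with the same $\mathbb S$-module as $\sQ$ and the same compositions at the pointer, but in which composing a non-identity operation at any other input gives zero. For $\op{Perm}$ this is dual to the familiar degeneration of pre-Lie algebras to the non-associative permutative algebras of~\cite{Li}.

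\begin{lemma}\label{lem:deg}
Suppose $\sQ$ is binary Koszul and every $U[E]$ is a Koszul algebra. Then $\sQ_0$ is binary Koszul. If the complexes $B$ and $F$ of $\sQ_0$ have cohomology only in degree $0$, then so do those of $\sQ$.
\end{lemma}

\begin{proof}
In a tree decorated by $\sQ_0$, following the pointers partitions the vertices into paths ending at leaves. The bar differential contracts only edges within these paths. So the bar complex of $\sQ_0$ is a direct sum of tensor products of multilinear parts of bar complexes of algebras $U[E]$. These have cohomology only in syzygy degree $0$, which proves the first assertion.

The definitions of $B$ and $F$ make sense for a weight-graded dg operad in place of $\sP$, and they preserve quasi-isomorphisms. We may therefore replace $\sQ^!$ and $\sQ_0^!$ by the cobar constructions of their Koszul dual cooperads. The resulting complexes for $\sQ$ and $\sQ_0$ have the same terms. They are spanned by trees whose vertices are decorated by $\sQ^*$, together with a grouping of the vertices and coefficients depending on that grouping.

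For such a tree, let $\delta$ count the pairs consisting of a leaf and a vertex which the path from that leaf enters through an input other than the pointer. The parts of the differential that only change the grouping preserve $\delta$. The cobar differential divides a vertex into two. If the new edge is at the pointer of the lower vertex, then $\delta$ is preserved, and these terms form the cobar differential for $\sQ_0$. Otherwise $\delta$ increases, because the upper vertex has an input other than its pointer.

So the complexes for $\sQ$ have finite filtrations whose associated graded complexes are those for $\sQ_0$. The second assertion follows.
\end{proof}

\begin{theorem}\label{thm:rep}
Let $\sQ=\op{Perm}\otimes_{\mathrm H}\sN$ satisfy the hypotheses of Lemma~\ref{lem:deg}.
\begin{enumerate}
\item If every $U[E]$ is the tensor algebra on its part of degree one, then $\sQ$ is $\Omega$-stable for all finite $\Omega$.
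\item If $U[E\oplus E']$ is a free left $U[E]$-module for all $E,E'$, then $\sQ$ is $\Omega$-stable for $|\Omega|=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:stable}, \ref{lem:deg} and~\ref{lem:step}(2), it suffices to prove that the complexes $D_I$ of $\sQ_0$ are $0$-regular. For $\sQ_0$, formula~\eqref{eq:K} becomes
\begin{equation}\label{eq:K0}
K_I^\vee=\bigoplus_{b_0,\sigma}U(\sigma)\otimes\bigotimes_{b\in\sigma}G_b^\vee\otimes F_{b_0}^\vee.
\end{equation}
Here $b_0\neq\emptyset$ is the block at the pointer, and $\sigma$ is a partition of $I\setminus b_0$. Only $b_0$ can be split. Splitting off a block $b$ multiplies the coefficient on the right by an element of $U(\{b\})$.

(1) For $\sigma\neq\emptyset$ we have $U(\sigma)=\bigoplus_{b\in\sigma}U(\{b\})\otimes U(\sigma\setminus\{b\})$, compatibly with right multiplication. Hence
\[
D_I\cong\bigoplus_{\emptyset\neq b\subsetneq I}U(1)^*\otimes G_b\otimes K_{I\setminus b}.
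\]
This is $0$-regular by induction on $|I|$ and Lemma~\ref{lem:step}(2).

(2) Now $X=\mathbb P^1$. Let $E$ have as basis the subsets of $I$ of size at least two, and let $E'$ have as basis the singletons. Then $U(\sigma)$ is a multihomogeneous component of $\mathcal U:=U[E\oplus E']$. Consider the right ideals $J_m:=U[E]_{\geq m}\,\mathcal U$. By freeness,
\[
J_m/J_{m+1}\cong U[E]_m\otimes(\mathcal U/J_1)
\]
as multigraded right $\mathcal U$-modules. The ideals $J_m$ filter~\eqref{eq:K0} by subcomplexes.

Let $L_I^\vee$ be the quotient complex of $K_I^\vee$ obtained by replacing $\mathcal U$ with $\mathcal U/J_1$. Then $F_I\subseteq L_I\subseteq K_I$, and the two quotients are described as follows.

\begin{enumerate}
\item[(a)] By the formula for $J_m/J_{m+1}$, the complex $K_I/L_I$ is an iterated extension of complexes $\bigotimes_{b\in\sigma}G_b\otimes L_{I'}$. Here $\emptyset\neq I'\subsetneq I$, and $\sigma$ is a partition of $I\setminus I'$ with no singleton block.
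\item[(b)] The component of $\mathcal U/J_1$ at a nonempty $\sigma$ vanishes unless $\sigma$ contains a singleton. Filtering by $|\sigma|$, the complex $L_I/F_I$ is therefore an iterated extension of complexes $\bigotimes_{b\in\sigma}G_b\otimes F_{b_0}$ in which $\sigma$ contains a singleton.
\end{enumerate}

We prove by induction on $|I|$ that $F_I$ is $1$-regular, that $L_I$ is trivial, and that $G_I$ is trivial when $|I|\geq2$. For $|I|=1$ we have $F_I=L_I=\cO$.

Let $|I|\geq2$. By (a) and induction, $K_I/L_I$ is trivial. Each complex in (b) has one factor $\cO(1)$, which is $(-1)$-regular, and one factor $F_{b_0}$, which is $1$-regular. Its remaining factors are $0$-regular. So $L_I/F_I$ is $0$-regular, and hence so is $D_I$.

By Lemma~\ref{lem:step}, $K_I$ is trivial, and $F_I$ is $1$-regular with vanishing hypercohomology. A bundle on $\mathbb P^1$ with no cohomology is a sum of copies of $\cO(-1)$, so $G_I$ is trivial.

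Finally, $L_I$ is an extension of $L_I/F_I$ by $F_I$, so it has cohomology only in degree $0$. That cohomology is the kernel of the surjection $\mathcal H^0(K_I)\to\mathcal H^0(K_I/L_I)$ of trivial bundles. Such a map is given by a constant matrix, so its kernel is trivial. This completes the induction.
\end{proof}

Part (1) applies to $\op{Leib}$. Part (2) applies to $\op{Perm}$ and $\op{Dias}$, since $S(E\oplus E')$ is free over $S(E)$ and $T(E\oplus E')$ is free over $T(E)$ on either side.

\subsection{Three compatible perm products}

The restriction on $|\Omega|$ in Theorem~\ref{thm:rep}(2) cannot be removed.

\begin{theorem}\label{thm:perm}
The operads $\LC{\op{Perm}}$ and $\TC{\op{PreLie}}$ are Koszul if and only if $|\Omega|\leq2$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:rep}(2) and~\ref{thm:dual}(3), it remains to disprove Koszulness for $\Omega=\{1,2,3\}$.

Let $\mathscr M$ be the cobar construction of the Koszul dual cooperad of $\LC{\op{Perm}}$, with its homological grading. By Theorem~\ref{thm:dual}, its generators of degree $w-1$ have weight $w$, and as an $SL(W)$-module they form a sum of copies of $\Sym^wW$. The generators of degree $0$ are the products $\cdot_i$. The differential identifies those of degree $1$ with the defining relations. We show that $H_1(\mathscr M)\neq0$ in arity $7$.

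\emph{Step 1: commuting operators.} Write $x\cdot_iy=x\rho_i(y)$, with operators acting on the right. For variables $a,a'$, put
\[
A_{ik}:=\rho_i(a\cdot_ka'-a'\cdot_ka).
\]
Define $B_{ik}$ and $C_{ik}$ in the same way from variables $b,b'$ and $c,c'$. Polarizing the perm identities $x(yz-zy)=0$ and $(xy)z=(xz)y$ gives the defining relations
\[
\text{(I)}\quad A_{ik}+A_{ki},\qquad\qquad
\text{(II)}\quad[\rho_i(s),\rho_j(t)]+[\rho_j(s),\rho_i(t)],
\]
and the analogues of (I) for $B$ and $C$.

Modulo (I), the tensor $[A_{ik},B_{jl}]$ is skew in $(i,k)$ and in $(j,l)$. Modulo (II), it is skew in $(i,j)$. It is thus alternating in four indices, and vanishes since $\dim W=3$.

Put $A^m:=\frac12\sum_{i,k}\epsilon^{mik}A_{ik}$, where $\epsilon$ is the alternating tensor, and define $B^m$ and $C^m$ likewise. We obtain operators $\eta_{AB}^{mn}$ of degree $1$, built from the generators corresponding to (I) and (II), such that
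\[
d\eta_{AB}^{mn}=[A^m,B^n].
\]
By complete reducibility they can be chosen $SL(W)$-equivariantly. Define $\eta_{BC}$ and $\eta_{CA}$ similarly. By the Jacobi identity for commutators,
\[
z:=x\sum_{l,m,n}\epsilon_{lmn}\Big([A^l,\eta_{BC}^{mn}]+[B^m,\eta_{CA}^{nl}]+[C^n,\eta_{AB}^{lm}]\Big)
\]
is an $SL(W)$-invariant cycle of degree $1$ and weight $6$.

\emph{Step 2: the possible primitives.} Suppose $z=dy$. We may take $y$ to be invariant. A tree of degree $2$ has either one vertex of degree $2$ or two vertices of degree $1$. Trees of the first kind contribute copies of $\Sym^3W\otimes W^{\otimes3}$. By Pieri's rule this does not contain the Schur module of shape $(2,2,2)$, so it has no invariants. Hence $y$ involves only trees with two vertices of degree $1$.

\emph{Step 3: a map detecting $z$.} Consider the trees of degree $1$ in which the three branches entering the vertex of degree $1$ have leaf sets $\{x\}$, $\{a,a'\}$ and $\{b,b'\}$. The part of such a tree below that vertex has weight two, and involves $c$ and $c'$. Let $\varphi$ be the projection onto these trees, followed by the reduction of that lower part to $\LC{\op{Perm}}(3)$.

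In each term of $dy$, one of the parts obtained by removing the vertex of degree $1$ contains a defining relation. For the trees just considered, the upper branches have weight at most one, so this must be the lower part. Therefore $\varphi(dy)=0$.

On the other hand, only the terms $-\eta_{AB}^{lm}C^n$ contribute to $\varphi(z)$. Thus
\[
\varphi(z)=-\sum_n\theta_n\otimes C^n,
\]
where $\theta_n$ is the part of $\sum_{l,m}\epsilon_{lmn}\eta_{AB}^{lm}$ coming from (II).

If $\theta_n$ were zero, then $\sum_{l,m}\epsilon_{lmn}[A^l,B^m]$ would be a combination of the relations (I) multiplied by operators $A_{ik}$ or $B_{jl}$. This is impossible, because modulo (I) the products $A^lB^m$ and $B^mA^l$ are linearly independent. Moreover, $C^1,C^2,C^3$ are linearly independent in $\LC{\op{Perm}}(3)$, since they are skew in the two colors while all defining relations are symmetric. So $\varphi(z)\neq0$, a contradiction.
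\end{proof}

\begin{corollary}\label{cor:table}
The operads $\op{Com}$, $\op{Lie}$, $\op{As}$, $\op{Pois}$, $\op{PreLie}$, $\op{Zinb}$, $\op{Dend}$ and $\op{Leib}$ are $\Omega$-stable for every finite $\Omega$. The operad $\op{Perm}$ is $\Omega$-stable if and only if $|\Omega|\leq2$, and $\op{Dias}$ is $\Omega$-stable for $|\Omega|\leq2$. In particular, both assertions of Dotsenko's conjecture hold for all ten operads.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:free} with Theorems~\ref{thm:rep} and~\ref{thm:perm}.
\end{proof}

\section{Koszulness for generators of arbitrary arity}\label{sec:gb}

We finish with a criterion that needs no restriction on arities. It uses Gr\"obner bases of shuffle operads~\cite{DK}. Call a tree monomial {\bf unbranched} if none of its internal vertices is adjacent to three other internal vertices. Left combs are unbranched, so part (1) below also extends the Koszulness theorem of~\cite{D2}.

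\begin{theorem}\label{thm:gb}
Let $\sP$ be an operad with a quadratic Gr\"obner basis.
\begin{enumerate}
\item If all normal monomials are unbranched, then $\TC{\sP}$ and $\LC{(\sP^!)}$ are Koszul for every finite $\Omega$.
\item If the Gr\"obner basis consists of monomials and some normal monomial is branched, then $\TC{\sP}$ and $\LC{(\sP^!)}$ are not Koszul for any $\Omega$ with $|\Omega|\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bar complex may be computed in shuffle operads~\cite{DK}. By Theorem~\ref{thm:dual}(1), a basis element of the bar complex of $\TC{\sP}$ consists of a tree monomial $t$, a division of $t$ into connected normal pieces, and a monomial of degree $w$ in $S(V)$ for each piece with $w$ vertices.

As in Hoffbeck's proof of the PBW criterion~\cite{Ho}, filter by $t$ in the monomial order. In the associated graded complex, two pieces can be merged along an edge exactly when the quadratic divisor at that edge is normal. So the part belonging to $t$ is the tensor product, over the maximal normal subtrees $t'$ of $t$, of complexes
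\[
C(t')=\bigoplus_{\text{divisions of }t'}\ \bigotimes_{\text{pieces }p}S^{|p|}V.
\]
Their differentials merge adjacent pieces and multiply in $S(V)$.

(1) If $t'$ is unbranched, its internal vertices form a path. Then $C(t')$ is a weight component of the bar complex of the Koszul algebra $S(V)$, and has cohomology only in syzygy degree $0$. The same follows for the bar complex of $\TC{\sP}$.

(2) For monomial relations the filtration splits. A branched normal monomial has a normal divisor $t'$ consisting of one vertex and three neighbors. The direct summand $C(t')$ is
\[
V^{\otimes4}\longrightarrow(S^2V\otimes V^{\otimes2})^{\oplus3}\longrightarrow(S^3V\otimes V)^{\oplus3}\longrightarrow S^4V.
\]
The Schur module of shape $(2,2)$ is nonzero when $\dim V\geq2$. Its multiplicities in the four terms are $2,3,0,0$. Hence $H^1(C(t'))\neq0$.
\end{proof}

\begin{remark}
Part (2), applied to the free operad on one binary generator, recovers the failure of Koszulness for the nilpotent operad in~\cite{D2}. For monomial operads the answer is thus the same for all $|\Omega|\geq2$, in contrast with Theorem~\ref{thm:perm}. We do not have a necessary and sufficient criterion for general Koszul operads. Among the ten classical operads, the one case left open is that of $\LC{\op{Dias}}$, or equivalently $\TC{\op{Dend}}$, for $|\Omega|\geq3$.
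\end{remark}

\end{document}
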